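\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sobolev spaces on planar domains]{Sobolev spaces on planar domains need not be isomorphic to $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth bounded domain, the gradients form a complemented subspace of $L^p$ and the Sobolev space $W^{1,p}$ is isomorphic to $L^p(0,1)$. On rough domains the Helmholtz projection can be unbounded, but this does not exclude other projections.

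We construct a bounded domain $\Omega\subset\R^2$ such that, for every $1<p<\infty$ with $p\neq2$, neither $W^{1,p}(\Omega)$ nor the space of $L^p$ gradients is isomorphic to a complemented subspace of any $L^p$ space. The obstruction comes from planar networks of treewidth three. On these we show that every projection onto gradients, and every linear $\ell^p$ oblivious routing, can be forced to lose a factor of order $(\log n)^{\frac12|\frac12-\frac1p|}$. In treewidth two, a reweighted graph Laplacian always loses only a constant.
\end{abstract}

\keywords{Sobolev spaces, complemented subspaces, Helmholtz decomposition, planar networks, oblivious routing}
\subjclass{46E35, 46B03, 46B25, 05C21}

\maketitle

\section{Introduction}

Many problems in analysis and in network optimization call for the gradient that is closest to a given vector field. On a domain $\Omega\subset\R^d$, the task is to
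\begin{equation}\label{eq:fit}
\text{minimize }\int_\Omega|\nabla u-F|^p\,dx\quad\text{over } u:\Omega\to\R .
\end{equation}
For $p=2$ the minimizer depends linearly on $F$. For other $p$ it does not in general, and one looks for a linear rule $F\mapsto\nabla u$ that solves \eqref{eq:fit} up to a constant factor. Such a rule is the same thing as a bounded projection of $L^p(\Omega;\R^d)$ onto the gradients. If $\Omega$ is smooth and bounded, the Helmholtz projection is bounded for all $1<p<\infty$ \cite{Galdi}. A related classical fact is that $W^{1,p}(\Omega)$ is isomorphic to $L^p(0,1)$. This remains true on extension domains; see the survey of Pe{\l}czy\'nski and Wojciechowski \cite{PW}.

The Helmholtz projection is known to be unbounded for some $p$ on certain domains with corners or with noncompact boundary \cite{MB,FMM}. These examples rule out one particular projection. One may still hope to repair it, for instance by solving $\divv(a\nabla u)=\divv(aF)$ with a conductivity $a$ adapted to $\Omega$ and $p$. This leads to two questions about an arbitrary domain and $1<p<\infty$.
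\begin{enumerate}
\item[(Q1)] Are the gradients complemented in $L^p(\Omega;\R^d)$?
\item[(Q2)] Is $W^{1,p}(\Omega)$ isomorphic to $L^p(0,1)$?
\end{enumerate}
Both answers are positive when $d=1$ or $p=2$. To our knowledge, both questions have remained open for planar domains.

The discrete form of (Q1) asks for the best competitive ratio of a linear oblivious routing in the $\ell^p$ norm; see \cite{KM,FKPS} and Remark \ref{rem:routing}. A ratio $O(\log n)$ is attainable on every graph with $n$ vertices \cite{ER}, even for several commodities, and it was recently shown that a single reweighted electrical flow attains it \cite{GHRS}. For the related extension problem on radially symmetric trees, Fefferman and Klartag \cite{FK} showed that reweighting gives a constant depending only on $p$. The Banach space structure of Sobolev spaces on graphs is studied in \cite{Ost}.

The closest result to ours that we know is that of Dilworth, Kutzarova and Ostrovskii \cite{DKO}. They use the Haar system to show that the cycle spaces of diamond graphs are not uniformly complemented in $\ell^1$. Their examples give no obstruction for $1<p<\infty$, because the Haar system is then unconditional.

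\subsubsection*{Bridge networks}
In this paper we answer (Q1) and (Q2) negatively in the plane, with a single bounded domain that works for all $p\ne2$. The domain is assembled from thickened copies of planar networks. The simplest of them is a diamond graph in which every diamond has been turned into a Wheatstone bridge.

We briefly explain why the bridges matter. On a diamond graph with $L$ levels, the gradient of a function is the last term of a martingale. Suppose its increment at level $j$ is $\pm x_j$. By Khintchine's inequality the edges of the diamond graph then carry a norm comparable to $\|x\|_2$. The bridges read off the same numbers $x_j$ a second time, and they carry a norm $\lambda\|x\|_p$, where $\lambda$ is at our disposal. For a general edge field the two readings differ, and a projection has to combine them linearly. Let $p>2$. If it trusts the first reading, it loses a factor $\lambda$ on a field with one active level. If it trusts the second, it loses $L^{1/2-1/p}/\lambda$ on a field with all levels active. Balancing the two losses gives $L^{\frac12(\frac12-\frac1p)}$.

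The diagonal subspace of $\ell^2\oplus\ell^p$ that appears here, and the fact that it is badly complemented, are due to Rosenthal \cite{Ros}. Reading off Haar coefficients at all levels is also a mechanism in the counterexample of \cite{NPST} for matrix weights. For $p>2$, Rosenthal's space is isomorphic to a well complemented subspace of $L^p$, so it cannot answer (Q2). In that range we replace each bridge by a long path that carries many lacunary frequencies.

\subsection{Model and definitions}\label{sec:def}

Throughout, $1<p<\infty$, scalars are real, and
\[
q=\frac{p}{p-1},\qquad \kappa=\Big|\frac12-\frac1p\Big| .
\]
The letters $c,C$ denote positive constants that depend only on $p$. For a domain $\Omega\subset\R^d$ we write
\[
\G^p(\Omega)=\{\nabla u\,:\,u\in W^{1,p}_{loc}(\Omega),\ \nabla u\in L^p(\Omega;\R^d)\},
\]
which is a closed subspace of $L^p(\Omega;\R^d)$.

A \emph{network} is a finite connected graph $G=(V,E)$ with weights $w_e>0$. We orient each edge $e$ from $e^-$ to $e^+$ and set $\nabla u(e)=u(e^+)-u(e^-)$. The space $\ell^p(w)$ is $\R^E$ with the norm $(\sum_e w_e|F(e)|^p)^{1/p}$. We define
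\[
X^p(G,w)=\{\nabla u\,:\,u\in\R^V\}\subset\ell^p(w),
\]
and we let $\rho_p(G,w)$ be the least norm of a projection of $\ell^p(w)$ onto $X^p(G,w)$.

For a Banach space $Y$, let $\gamma_p(Y)$ be the infimum of $\|\alpha\|\|\beta\|$ over all measures $\nu$ and all operators $\alpha:Y\to L^p(\nu)$, $\beta:L^p(\nu)\to Y$ with $\beta\alpha=\Id$. Thus $\gamma_p(Y)<\infty$ exactly when $Y$ is isomorphic to a complemented subspace of an $L^p$ space. Directly from the definition,
\begin{equation}\label{eq:ideal}
\gamma_p(Y)\le\|A\|\,\|B\|\,\gamma_p(X)\qquad\text{if } A:Y\to X,\quad B:X\to Y,\quad BA=\Id .
\end{equation}

\begin{remark}\label{rem:routing}
A \emph{linear routing} is a linear map $\mathcal R$ that assigns to each demand $\chi\in\R^V$ of total mass zero a flow with $\nabla^T\mathcal R\chi=\chi$. Its \emph{competitive ratio} in a given norm is the largest quotient of $\|\mathcal R\chi\|$ by the least norm of a flow with demand $\chi$. This ratio is the norm of $\mathcal R\nabla^T$. The operators $\mathcal R\nabla^T$ are exactly the projections whose kernel is the cycle space, and their transposes are exactly the projections onto gradients. Hence the best ratio for flows measured in $\ell^q(w^{1-q})$ equals $\rho_p(G,w)$. Since $\kappa$ is the same for $p$ and $q$, our bounds on $\rho_p$ hold verbatim for routing.
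\end{remark}

\subsection{Outline}
Section \ref{sec:discrete} treats networks. In Theorem \ref{thm:discrete} we show that $\rho_p$ and $\gamma_p$ are unbounded on planar networks of treewidth three. In Proposition \ref{prop:sp} we show that they are bounded in treewidth two. In Section \ref{sec:continuum} we build one domain that contains a faithful copy of every planar network (Proposition \ref{prop:universal}), and we deduce our main result, Theorem \ref{thm:main}. Appendix \ref{sec:back} states the classical results that we use.

\section{Analysis of the discrete problem}\label{sec:discrete}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:discrete}
Let $p\neq2$, and let $\mathcal N$ be the class of networks whose graph is simple, planar and of treewidth at most three.
\begin{enumerate}
\item[(i)] For every $n\ge4$ there is $(G,w)\in\mathcal N$ with at most $n$ vertices such that
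\[\rho_p(G,w)\ge c\,(\log n)^{\kappa/2}.\]
\item[(ii)] The numbers $\gamma_p(X^p(G,w))$ are unbounded over $(G,w)\in\mathcal N$.
\end{enumerate}
\end{theorem}

We first describe the networks and then study two sequence spaces. The proof of the theorem is in Section \ref{sec:proofdiscrete}.

\subsection{Bridge networks}\label{sec:bridge}

Fix integers $N\ge2$, $L\ge1$ and a number $\lambda>0$. A \emph{cell} is a word $I$ of length $|I|\le L$ in the alphabet $\{0,\dots,N-1\}\times\{+1,-1\}$. Each cell has two terminals $s_I,t_I$, defined recursively. The empty word has two distinct terminals. A cell $I$ with $|I|<L$ receives $N$ new vertices $m_{I,0},\dots,m_{I,N-1}$. Its child $I(y,+1)$ has terminals $(s_I,m_{I,y})$, and its child $I(y,-1)$ has terminals $(m_{I,y},t_I)$. The graph $G_{N,L}$ has two kinds of edges:
\begin{itemize}
\item an \emph{ordinary edge} from $s_\omega$ to $t_\omega$ for every cell $\omega$ of length $L$;
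\item a \emph{bridge} $b_{I,y}$ from $m_{I,y-1}$ to $m_{I,y}$ for every $|I|<L$ and $1\le y\le N-1$.
\end{itemize}

This graph is simple. To draw $G_{N,1}$ in the plane, put the points $m_{\emptyset,y}$ on a vertical segment, with one terminal on each side. Both terminals lie on the outer face. Since $G_{N,L+1}$ arises by substituting $G_{N,1}$ for every ordinary edge of $G_{N,L}$, all these graphs are planar. The sets $\{s_I,t_I,m_{I,y-1},m_{I,y}\}$ are the bags of a tree decomposition: the bags of one cell form a path, which is attached to a bag of the parent that contains $s_I$ and $t_I$. So the treewidth is at most three.

We set
\[
(d_e,\mu_e)=\begin{cases}\big(2^L,\ (2N)^{-L}\big)&\text{if $e$ is ordinary},\\[2pt]
\big(2^{|I|},\ \lambda^pN^{-1}(2N)^{-|I|}\big)&\text{if } e=b_{I,y},\end{cases}
\qquad w_e=\mu_ed_e^p .
\]
Multiplication by $d$ is an isometry from $\ell^p(w)$ onto $\ell^p(\mu)$. From now on we work in $\ell^p(\mu)$, and we write $X=\{d\,\nabla u\}$ for the image of the gradients.

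Let $\omega=((y_1,\tau_1),\dots,(y_L,\tau_L))$ be a uniformly random word, and let $\omega^j$ be its prefix of length $j$. For functions on $\{0,\dots,N-1\}$, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{r,N}$ be the inner product and the $L^r$ norm for the uniform probability measure. For an edge field $F$ we put $F_I(y)=F(b_{I,y})$ when $y\ge1$, and $F_I(0)=0$. Then
\begin{equation}\label{eq:norm}
\|F\|^p=\E|F(\omega)|^p+\lambda^p\sum_{j=1}^L\E\|F_{\omega^{j-1}}\|_{p,N}^p .
\end{equation}
Finally, for $v\in\R^N$ we let $\partial v(y)=\frac12(v(y)-v(y-1))$ when $y\ge1$, and $\partial v(0)=0$.

\begin{lemma}\label{lem:structure}
A field $F$ belongs to $X$ if and only if there are $a\in\R$ and $v_I\in\R^N$, $|I|<L$, such that
\begin{equation}\label{eq:structure}
F(\omega)=a+\sum_{j=1}^L\tau_j\,v_{\omega^{j-1}}(y_j),\qquad F_I=\partial v_I .
\end{equation}
In this case the averages $\bar v_j=\E v_{\omega^{j-1}}$ satisfy
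\begin{equation}\label{eq:readings}
\langle\bar v_j,\varphi\rangle=\E[\tau_j\varphi(y_j)F(\omega)]\quad\text{for all }\varphi\in\R^N,
\qquad \partial\bar v_j=\E F_{\omega^{j-1}} .
\end{equation}
\end{lemma}
\begin{proof}
Given $u$, set
\[
g(I)=2^{|I|}\big(u(t_I)-u(s_I)\big),\qquad v_I(y)=2^{|I|}\big(2u(m_{I,y})-u(s_I)-u(t_I)\big).
\]
Then $g(I(y,\tau))=g(I)+\tau v_I(y)$ and $2^{|I|}\nabla u(b_{I,y})=\partial v_I(y)$. This gives \eqref{eq:structure} for $F=d\,\nabla u$, with $a=g(\emptyset)$. Conversely, given any $a$ and $v_I$, the formula for $v_I$ defines a suitable $u$ level by level.

To obtain the first identity in \eqref{eq:readings}, multiply \eqref{eq:structure} by $\tau_j\varphi(y_j)$ and take expectations. The constant and the terms with index $l\ne j$ drop out, because the last sign that occurs in each of them is independent of the other factors. The second identity follows by averaging $F_I=\partial v_I$.
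\end{proof}

\subsection{Estimates for two sequence spaces}\label{sec:seq}

Let $Y$ be a finite-dimensional sequence space whose norm is invariant under changes of sign, and let $\|\cdot\|_*$ be the dual norm. Suppose that $\Id_Y=\beta\alpha$ factors through $L^p(\nu)$ with $\|\beta\|=1$ and $\|\alpha\|=\gamma$. Then
\[\gamma^{-1}\|z\|_*\le\|\beta^*z\|_{L^q(\nu)}\le\|z\|_*\qquad\text{for all }z\in Y^*.\]
Let $h_a\in L^q(\nu)$ be the image under $\beta^*$ of the coordinate functional with index $a$. Averaging over signs and applying \eqref{eq:khin}, we find for every set $U$ of indices that
\begin{equation}\label{eq:square}
\frac{c}{\gamma}\,\frac{|U|}{\|\one_U\|_Y}\le\frac c\gamma\|\one_U\|_*\le\Big\|\Big(\sum_{a\in U}h_a^2\Big)^{1/2}\Big\|_{L^q(\nu)}\le C\|\one_U\|_* .
\end{equation}
Both lemmas below follow from \eqref{eq:square}. The first is an instance of the description of symmetric sequences in $L^q$, $q>2$, from \cite{JMST}. We include its short proof.

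\begin{lemma}\label{lem:small}
Let $p<2$, let $m\in\mathbb N$, and put $L=m^2$ and $\lambda=m^{-\kappa}$. Let $Y_1$ be $\R^L$ with the norm $\max\{\|x\|_2,\lambda\|x\|_p\}$. Then $\gamma_p(Y_1)\ge c\,m^\kappa$.
\end{lemma}
\begin{proof}
Here $1/q=1/2-\kappa$ and $\|z\|_*\le\min\{\|z\|_2,\lambda^{-1}\|z\|_q\}$. By \eqref{eq:square},
\[
\int|h_j|^q\,d\nu\le C,\qquad \int\Big(\sum_{j=1}^Lh_j^2\Big)^{q/2}d\nu\le C\lambda^{-q}L=Cm^{q/2+1}.
\]
Split the indices into $m$ blocks of size $m$, and form $S$ by choosing one index from each block, uniformly and independently. Applying \eqref{eq:ros} pointwise with exponent $q/2$ gives
\[
\E\int\Big(\sum_{j\in S}h_j^2\Big)^{q/2}d\nu\le \frac Cm\sum_{j}\int|h_j|^q\,d\nu+\frac{C}{m^{q/2}}\int\Big(\sum_jh_j^2\Big)^{q/2}d\nu\le Cm .
\]
On the other hand $\|\one_S\|_{Y_1}=m^{1/2}$, so by \eqref{eq:square} the left side is at least $c\gamma^{-q}m^{q/2}$. Hence $\gamma\ge c\,m^{1/2-1/q}$.
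\end{proof}

The norm in the next lemma is given by partitions and weights, in the sense of Alspach and Tong \cite{AT}. What matters is that the weights vary inside each row.

\begin{lemma}\label{lem:large}
Let $p>2$ and $M\in\mathbb N$. Put $k_i=(4M^2)^i$ for $1\le i\le M$, and let $L\ge k_M^{1/\kappa}$ be an integer. Let $Y_2$ be $\R^{L\times M}$ with the norm
\[
\|x\|=\max\Big\{\Big(\sum_{j=1}^L\Big(\sum_{i=1}^Mx_{ji}^2\Big)^{p/2}\Big)^{1/p},\ \Big(\sum_{j,i}\frac{x_{ji}^2}{k_i^2}\Big)^{1/2}\Big\}.
\]
Then $\gamma_p(Y_2)\ge c\,M^\kappa$.
\end{lemma}
\begin{proof}
Now $1/q=1/2+\kappa$. Put $m_i=k_i^{1/\kappa}$ and $n_i=L/m_i\ge1$. Since $1/\kappa>2$, we have $m_i\ge16M^4$ and $n_{i+1}\le n_i/(16M^4)$. The proof has three steps.

1. We record four consequences of \eqref{eq:square}. The dual norm is at most the dual of either norm in the maximum. Taking $U$ to be a single entry, a row and a column, and using $k_i^q=m_i^{1-q/2}$, we get
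\begin{equation}\label{eq:three}
\begin{gathered}
\int|h_{ji}|^q\,d\nu\le C,\qquad\int\Big(\sum_ih_{ji}^2\Big)^{q/2}d\nu\le CM^{q/2},\\
\int\Big(\sum_jh_{ji}^2\Big)^{q/2}d\nu\le CL^{q/2}m_i^{1-q/2}.
\end{gathered}
\end{equation}
Next fix $i$, and let $S\subset\{1,\dots,L\}$ contain each index independently with probability $1/n_i$. By Chebyshev's inequality, $|S|\ge m_i/2$ with probability at least $3/4$. On this event the set $U=S\times\{i\}$ satisfies
\[
\frac{|U|}{\|\one_U\|}=\min\{|S|^{1/q},k_i|S|^{1/2}\}\ge\tfrac12m_i^{1/q}.
\]
Therefore
\begin{equation}\label{eq:random}
\E\int\Big(\sum_{j\in S}h_{ji}^2\Big)^{q/2}d\nu\ge c\gamma^{-q}m_i .
\end{equation}

2. We locate the mass of each column. At a given point of the measure space, let $T_i$ consist of the $\lceil Mn_i\rceil\le L$ indices $j$ for which $|h_{ji}|$ is largest, with ties broken by the order of the indices. Set
\[
R_i=\bigcup_{l>i}T_l,\qquad S_i=T_i\setminus R_i .
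\]
The sets $S_1,\dots,S_M$ are disjoint, and $|R_i|\le2M\sum_{l>i}n_l\le n_i/M$. The function $t\mapsto t^{q/2}$ is subadditive and concave, so
\begin{equation}\label{eq:split}
\E\Big(\sum_{j\in S}h_{ji}^2\Big)^{q/2}\le\frac1{n_i}\sum_{j\in S_i}|h_{ji}|^q+\frac1{n_i}\sum_{j\in R_i}|h_{ji}|^q+\Big(\frac1{n_i}\sum_{j\notin T_i}h_{ji}^2\Big)^{q/2}.
\end{equation}
By H\"older's inequality,
\[
\sum_{j\in R_i}|h_{ji}|^q\le\Big(\frac{n_i}M\Big)^{1-q/2}\Big(\sum_jh_{ji}^2\Big)^{q/2}.
\]
By \eqref{eq:three} and $n_im_i=L$, the integral of the right side is at most $CLM^{q/2-1}$. For the last term in \eqref{eq:split}, put $\Sigma=\sum_j|h_{ji}|^q$. If $j\notin T_i$, then $|h_{ji}|^q\le\Sigma/(Mn_i)$. Hence
\[
\Big(\frac1{n_i}\sum_{j\notin T_i}h_{ji}^2\Big)^{q/2}\le\Big(\frac{\Sigma}{n_i}\Big(\frac{\Sigma}{Mn_i}\Big)^{2/q-1}\Big)^{q/2}=\frac{M^{q/2-1}}{n_i}\,\Sigma ,
\]
and $\int\Sigma\,d\nu\le CL$ by \eqref{eq:three}. We integrate \eqref{eq:split}, multiply by $n_i$ and use \eqref{eq:random} to obtain
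\begin{equation}\label{eq:band}
c\gamma^{-q}L\le\int\sum_{j\in S_i}|h_{ji}|^q\,d\nu+CLM^{q/2-1}.
\end{equation}

3. We sum over the columns. Since the sets $S_i$ are disjoint,
\[
\sum_i\sum_{j\in S_i}|h_{ji}|^q\le\sum_j\Big(\sum_ih_{ji}^2\Big)^{q/2}.
\]
The integral of the right side is at most $CLM^{q/2}$ by \eqref{eq:three}. Summing \eqref{eq:band} over $i$ thus gives $c\gamma^{-q}LM\le CLM^{q/2}$, that is, $\gamma\ge cM^{\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discrete}}\label{sec:proofdiscrete}

\begin{proof}
The proof is split into four steps. In the first three we take $N=2$.1. Let $\chi(0)=-1$ and $\chi(1)=1$. The variables $\varepsilon_j=\tau_j\chi(y_j)$ are independent uniform signs. Let $Z$ be $\R^L\times\R^L$ with the norm $\max\{\|x\|_2,\lambda\|z\|_p\}$, and let $\Delta=\{(x,x)\}$ be its diagonal. Define $J:Z\to\ell^p(\mu)$ and $K:\ell^p(\mu)\to Z$ by
\begin{gather*}
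J(x,z)(\omega)=\sum_jx_j\varepsilon_j,\qquad J(x,z)(b_{I,1})=z_{|I|+1},\\
KF=\Big(\big(\E[\varepsilon_jF(\omega)]\big)_{j},\ \big(\E F(b_{\omega^{j-1},1})\big)_j\Big).
\end{gather*}
Clearly $KJ=\Id$. By \eqref{eq:norm} and \eqref{eq:khin} we have $\|J\|\le C$. We also have $\|K\|\le C$. For the first component this is dual to \eqref{eq:khin} with exponent $q$, and for the second it is Jensen's inequality.

The field $J(x,x)$ has the form \eqref{eq:structure} with $a=0$ and $v_I=x_{|I|+1}\chi$, so $J\Delta\subset X$. Since $\langle v,\chi\rangle=\partial v(1)$ for every $v\in\R^2$, the identities \eqref{eq:readings} show that $KX\subset\Delta$.

2. We prove (i). Let $P$ be a projection onto $X$. Then $KPJ$ is a projection of $Z$ onto $\Delta$, of norm $\rho\le C\|P\|$. It has the form $(x,z)\mapsto(Ax+Bz,Ax+Bz)$ with $A+B=\Id$. Thus $\tr A+\tr B=L$ and
\[
\lambda\|Ax\|_p\le\rho\|x\|_2,\qquad\|Bz\|_2\le\rho\lambda\|z\|_p .
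\]
We compute traces either on the standard basis $(\mathbf e_j)$ or on a vector $\varepsilon$ of independent uniform signs. If $p>2$, take $\lambda=L^{\kappa/2}$. Then
\[
\tr A\le\sum_j\|A\mathbf e_j\|_p\le\rho L^{1-\kappa/2},\qquad
\tr B=\E[\varepsilon\cdot B\varepsilon]\le L^{1/2}\rho\lambda L^{1/p}=\rho L^{1-\kappa/2}.
\]
If $p<2$, take $\lambda=L^{-\kappa/2}$. Then
\[
\tr A=\E[\varepsilon\cdot A\varepsilon]\le L^{1/q}\rho\lambda^{-1}L^{1/2}=\rho L^{1-\kappa/2},\qquad
\tr B\le\sum_j\|B\mathbf e_j\|_2\le\rho L^{1-\kappa/2}.
\]
In both cases $\rho\ge\frac12L^{\kappa/2}$. The graph $G_{2,L}$ has $2+\frac23(4^L-1)\le4^L$ vertices, so $L=\lfloor\log_4n\rfloor$ gives (i).

3. We prove (ii) for $p<2$. Take $L=m^2$ and $\lambda=m^{-\kappa}$. Then $\Delta$ is isometric to $Y_1$. By Step 1, \eqref{eq:ideal} and Lemma \ref{lem:small}, we have $\gamma_p(X)\ge c\,m^\kappa$, and $m$ is arbitrary.

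4. We prove (ii) for $p>2$. Take $M$, $k_i$ and $L$ as in Lemma \ref{lem:large}. Let $N>k_M$ and $\lambda=N$. For $0\le y\le N-1$ put
\[
\varphi_i(y)=\cos\frac{\pi k_i(y+\frac12)}N,\qquad\psi_i(y)=\sin\frac{\pi k_iy}N,\qquad\sigma_i=\sin\frac{\pi k_i}{2N}.
\]
Each of the systems $(\sqrt2\varphi_i)$ and $(\sqrt2\psi_i)$ is orthonormal, and $1\le N\sigma_i/k_i\le\pi/2$. The addition formulas and summation by parts give
\begin{equation}\label{eq:parts}
\partial\varphi_i=-\sigma_i\psi_i,\qquad\langle\partial v,\psi_i\rangle=-\sigma_i\langle v,\varphi_i\rangle\quad(v\in\R^N).
\end{equation}
There are no boundary terms, because the formula for $\psi_i$ vanishes at $y=0$ and $y=N$. We choose $N$ so large that
\begin{equation}\label{eq:lacdisc}
\Big\|\sum_ia_i\varphi_i\Big\|_{p,N}+\Big\|\sum_ia_i\psi_i\Big\|_{p,N}\le C\|a\|_2\qquad(a\in\R^M).
\end{equation}
This is possible by \eqref{eq:zyg}, since the Riemann sums converge uniformly on the unit sphere of $\R^M$. The constant does not depend on $M$.

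Define $A:Y_2\to X$ by letting $Ax$ be the field \eqref{eq:structure} with $a=0$ and
\[
v_I=v_j:=\sum_i\frac{x_{ji}}{k_i}\varphi_i\qquad\text{whenever }|I|=j-1 .
\]
We use \eqref{eq:khin} in the signs $\tau_j$, then the triangle inequality in $L^{p/2}$, and then \eqref{eq:lacdisc}. This gives
\[
\big(\E|Ax(\omega)|^p\big)^{1/p}\le C\Big(\sum_j\|v_j\|_{p,N}^2\Big)^{1/2}\le C\Big(\sum_{j,i}\frac{x_{ji}^2}{k_i^2}\Big)^{1/2}.
\]
By \eqref{eq:parts} and \eqref{eq:lacdisc} we also have $\lambda\|\partial v_j\|_{p,N}\le C(\sum_ix_{ji}^2)^{1/2}$. In view of \eqref{eq:norm}, $\|A\|\le C$.

Define $B:X\to Y_2$ by $(BF)_{ji}=2k_i\langle\bar v_j,\varphi_i\rangle$, with $\bar v_j$ as in Lemma \ref{lem:structure}. Then $BA=\Id$. Write $x=BF$. The random variables $\sqrt2\,\tau_j\varphi_i(y_j)$ are orthonormal, so the first identity in \eqref{eq:readings} and Bessel's inequality yield
\[
\sum_{j,i}\frac{x_{ji}^2}{k_i^2}\le2\,\E|F(\omega)|^2\le2\|F\|^2 .
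\]
By \eqref{eq:parts}, $|x_{ji}|\le2\lambda|\langle\partial\bar v_j,\psi_i\rangle|$. Bessel's inequality and the second identity in \eqref{eq:readings} now give
\[
\Big(\sum_ix_{ji}^2\Big)^{p/2}\le2^{p/2}\lambda^p\|\partial\bar v_j\|_{2,N}^p\le2^{p/2}\lambda^p\,\E\|F_{\omega^{j-1}}\|_{p,N}^p .
\]
Summing over $j$ and using \eqref{eq:norm}, we conclude that $\|B\|\le\sqrt2$. By \eqref{eq:ideal} and Lemma \ref{lem:large}, $\gamma_p(X)\ge cM^\kappa$, and $M$ is arbitrary.
\end{proof}

\begin{remark}
Theorem \ref{thm:discrete} shows that the loss on planar networks is unbounded. We do not determine its exact order of growth.
\end{remark}

\subsection{The positive result}

Treewidth three is the least possible in Theorem \ref{thm:discrete}. This follows from Burkholder's inequality, once the Haar description of diamond graphs in \cite{DKO} is adapted to general weights.

\begin{proposition}\label{prop:sp}
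If $G$ has treewidth at most two, then $\rho_p(G,w)\le\max\{p,q\}-1$ for all weights $w$. The bound holds for the orthogonal projection onto gradients with respect to suitable conductances.
\end{proposition}
\begin{proof}
The space of gradients is the direct sum of the spaces of gradients of the blocks of $G$. We may therefore assume that $G$ is built from single edges by series and parallel compositions (Appendix \ref{sec:graphs}). Orient all edges from the source to the sink.

There are a gradient $g>0$ and a source-to-sink flow $\theta$ such that $\theta=wg^{p-1}$. This follows by induction, because the relation is preserved by the scaling $(g,\theta)\mapsto(tg,t^{p-1}\theta)$. In a series composition we scale so that the flow values agree, and in a parallel composition so that the potential drops agree. Put $\mu=\theta g=wg^p$. Then $F\mapsto F/g$ is an isometry from $\ell^p(w)$ onto $L^p(\mu)$.

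The subnetworks $H$ in the binary composition tree define a filtration of $E$. The restriction of $\theta$ to $H$ is a flow between the terminals of $H$. So $\sum_{e\in H}\theta_e\nabla u(e)$ is the value of this flow times the drop of $u$ across $H$. It follows that the $\mu$-average of $\nabla u/g$ over $H$ is the drop of $u$ across $H$ divided by the drop of the potential of $g$. In particular, the two parts of a parallel composition have the same average.

Hence $\nabla u/g$ lies in the span of the constants and the Haar functions of the series compositions. There are $|V|-2$ series compositions, so by counting dimensions these functions span exactly $X^p(G,w)/g$. The orthogonal projection onto their span in $L^2(\mu)$ is a martingale transform with multipliers in $\{0,1\}$, and \eqref{eq:burk} gives the bound. In the original coordinates it is the orthogonal projection for the conductances $wg^{p-2}$.
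\end{proof}

\section{Discrete to continuum transfer}\label{sec:continuum}

We can now answer (Q1) and (Q2).

\begin{theorem}\label{thm:main}
There is a bounded connected open set $\Omega\subset\R^2$ such that, for every $1<p<\infty$ with $p\ne2$,
\[
\gamma_p\big(W^{1,p}(\Omega)\big)=\gamma_p\big(\G^p(\Omega)\big)=\infty .
\]
In particular, $W^{1,p}(\Omega)$ is not isomorphic to $L^p(0,1)$, and there is no bounded projection of $L^p(\Omega;\R^2)$ onto $\G^p(\Omega)$.
\end{theorem}

The theorem follows from Theorem \ref{thm:discrete} and the next proposition, which is proved in Section \ref{sec:proofuniversal}. Approximating graphs by thin domains is a standard device in spectral theory; see for example \cite{KZ}. Here we need maps that send gradients exactly to gradients in both directions.

\begin{proposition}\label{prop:universal}
There is a bounded connected open set $\Omega\subset\R^2$ with the following property. For every $1<p<\infty$ and every simple planar network $(G,w)$, there are linear maps
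\[
J:\ell^p(w)\to L^p(\Omega;\R^2),\qquad K:L^p(\Omega;\R^2)\to\ell^p(w),\qquad T:X^p(G,w)\to W^{1,p}(\Omega)
\]
such that
\begin{enumerate}
\item[(a)] $KJ=\Id$ and $\|J\|\|K\|\le12$;
\item[(b)] $K$ maps $\G^p(\Omega)$ into $X^p(G,w)$;
\item[(c)] $\nabla TF=JF$ and $\|TF\|_{L^p}\le\|JF\|_{L^p}$ for all $F\in X^p(G,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega$ from Proposition \ref{prop:universal}, and give $W^{1,p}(\Omega)$ the norm $\|u\|_{L^p}+\|\nabla u\|_{L^p}$. For every simple planar network, the identity of $X^p(G,w)$ factors through $\G^p(\Omega)$ as $KJ$, and through $W^{1,p}(\Omega)$ as $(K\nabla)T$. By \eqref{eq:ideal},
\[
\gamma_p(X^p(G,w))\le24\min\big\{\gamma_p(\G^p(\Omega)),\gamma_p(W^{1,p}(\Omega))\big\}.
\]
For $p\ne2$ the left side is unbounded, by Theorem \ref{thm:discrete}(ii).
\end{proof}

\begin{remark}
The theorem holds in every dimension $d\ge2$, with the domain $\Omega\times(0,1)^{d-2}$. Indeed, averaging in the last $d-2$ variables projects its Sobolev space and its space of gradients onto those of $\Omega$.
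\end{remark}

\begin{remark}
Let $L^p_\sigma(\Omega)$ be the closure in $L^p$ of the smooth, compactly supported, divergence-free fields. Its annihilator is $\G^q(\Omega)$ \cite[Chapter III]{Galdi}. Hence $L^p_\sigma(\Omega)$ is also uncomplemented for every $p\ne2$. So neither summand of the Helmholtz decomposition has a closed complement on $\Omega$.
\end{remark}

\begin{remark}
Our domain is infinitely connected. The proof does not decide (Q1) or (Q2) for simply connected planar domains.
\end{remark}

\subsection{Proof of Proposition \ref{prop:universal}}\label{sec:proofuniversal}

\begin{proof}
We first construct the domain, then the maps, and finally we choose the parameters.

1. \emph{The domain.} By F\'ary's theorem and a small perturbation, every simple planar graph has a straight-line embedding with rational vertices and a unique lowest vertex $o$. Fix such an embedding of a connected graph with at least one edge. Let $\ell_e$ be the edge lengths, and fix rational widths $a_e>0$. For $\delta>0$, let $U_e$ be the open $\delta a_e$-neighborhood of the segment $e$.

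Adjacent edges meet at a positive angle, and the edges at $o$ point strictly upward. Hence there are $R\ge\max_ea_e$ and $\delta_0>0$ such that the following hold for $\delta<\delta_0$.
\begin{itemize}
\item For $e\ne e'$, the set $U_e\cap U_{e'}$ lies in $B(v,R\delta)$ if $e$ and $e'$ share the vertex $v$, and it is empty otherwise.
\item The part of $U_e$ below the horizontal line through $o$ lies in $B(o,R\delta)$ if $o$ is an endpoint of $e$, and it is empty otherwise.
\item $4R\delta<\ell_e$ for all $e$.
\end{itemize}
For rational $\delta<\delta_0$ we call $\bigcup_eU_e$, together with these data, a \emph{piece}.

There are countably many pieces. List them in a sequence in which each occurs infinitely often. For $i\ge1$, translate and shrink the $i$th piece so that $o=(2^{-i},0)$ and the piece lies in $B(o,2^{-i-2})$. These discs are disjoint. Let $\Omega$ be the union of the resulting sets and the square $(0,1)\times(-1,0)$. It is bounded, open and connected.

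Fix $p$ and one occurrence of a piece. In Steps 2 and 3 we dilate $\Omega$ so that this piece has its original size, which does not affect (a), (b) or the identity in (c). We use the weights
\[
w'_e=2\delta a_e\ell_e^{1-p}.
\]

2. \emph{The maps $J$ and $T$.} On $U_e$, let $s$ be the coordinate along $e$, measured from $e^-$. Let $\chi_e$ be the continuous function of $s$ that is $0$ for $s\le R\delta$, is $1$ for $s\ge\ell_e-R\delta$, and is affine in between. Its gradient is supported on the rectangle
\[
Q_e=U_e\cap\{R\delta<s<\ell_e-R\delta\}.
\]
This rectangle meets neither another $U_{e'}$ nor the square. Define
\[
JF=\sum_eF(e)\,\one_{Q_e}\nabla\chi_e .
\]
Then
\[\|JF\|_{L^p}^p=\sum_e2\delta a_e(\ell_e-2R\delta)^{1-p}|F(e)|^p\le2^p\|F\|_{\ell^p(w')}^p.\]

If $F=\nabla u$, normalize $u(o)=0$. Set $TF=u(e^-)+F(e)\chi_e$ on $U_e$, and $TF=0$ on the square and on all other pieces. These definitions agree on overlaps, because an overlap near a vertex $v$ lies in $B(v,R\delta)$, where the value is $u(v)$. So $TF$ is bounded and locally Lipschitz in $\Omega$, and $\nabla TF=JF$.

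3. \emph{The map $K$.} Let $a_0=\min_ea_e$. For $y$ in the unit disc, let $\Gamma_{e,y}\subset U_e$ be the polygonal path through the four points
\[
e^-+\delta a_0y,\qquad e^-+\delta a_ey,\qquad e^++\delta a_ey,\qquad e^++\delta a_0y .
\]
Averaging line integrals over $y$ defines a vector field $\Theta_e$ on $U_e$ by
\[
(K\Phi)(e):=\frac1\pi\int_{B(0,1)}\int_{\Gamma_{e,y}}\Phi\cdot dz\,dy=\int_{U_e}\Phi\cdot\Theta_e\,dx .
\]
The middle segments contribute at most $2\delta a_e/(\pi\delta^2a_e^2)\le1/(\delta a_e)$ to $|\Theta_e|$. The first and last segments contribute only inside $B(e^\pm,\delta a_e)$, and there at most
\[\int_{\delta a_0}^{\delta a_e}\frac{dt}{\pi t^2}\le\frac1{\pi\delta a_0}.\]
Thus $|\Theta_e|\le1/(\delta a_e)$ on $Q_e$, while $|\Theta_e|=O(1/\delta)$ on $U_e\setminus Q_e$, a set of area $O(\delta^2)$. Here the implied constants depend on $p$, the embedding and the widths, but not on $\delta$. In particular $K$ is defined on all of $L^p$, and H\"older's inequality gives
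\[
(w_e')^{1/p}|(K\Phi)(e)|\le2\|\Phi\|_{L^p(Q_e)}+O(\delta^{1/q})\|\Phi\|_{L^p(\Omega)} .
\]
The rectangles $Q_e$ are disjoint, so $\|K\Phi\|_{\ell^p(w')}\le3\|\Phi\|_{L^p}$ when $\delta$ is small enough.

Let $\nabla\phi\in\G^p(\Omega)$, and let $\phi_v$ be the mean of $\phi$ over $B(v,\delta a_0)$. Then
\begin{equation}\label{eq:Kgrad}
(K\nabla\phi)(e)=\phi_{e^+}-\phi_{e^-}.
\end{equation}
For smooth $\phi$ this is the fundamental theorem of calculus. In general $\phi\in W^{1,p}(U_e)$ because $U_e$ is bounded and convex, and \eqref{eq:Kgrad} follows by density. This proves (b). On $U_e$ we have $JF=F(e)\nabla\chi_e$, so the same computation with $\phi=\chi_e$ shows that $KJ=\Id$.

4. \emph{Choice of parameters.} Let $p$ and $(G,w)$ be given. Fix an embedding of $G$ as in Step 1, and choose rational widths with
\[w_e\le a_e\ell_e^{1-p}\le2w_e.\]
Then choose a rational $\delta$ that is small enough for Step 3. The weights $w'$ and $2\delta w$ agree up to a factor two. Hence, with respect to $w$, we have $\|J\|\|K\|\le6\cdot2^{1/p}\le12$, which gives (a).

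It remains to arrange the inequality in (c). At the original size of the piece, the quotient $\|TF\|_{L^p}/\|JF\|_{L^p}$ is bounded over nonzero $F$, since $X^p(G,w)$ is finite-dimensional and $J$ is injective. Shrinking the piece by a factor $r$ multiplies this quotient by $r$. The piece occurs in $\Omega$ at arbitrarily small scales, so a sufficiently small occurrence satisfies (c).
\end{proof}

\appendix

\section{Background Material}\label{sec:back}

\subsection{Classical inequalities}
In the first three inequalities the constants depend only on the exponent $r$.

\emph{Khintchine's inequality} \cite[Chapter V, \S8]{Zyg}. If $\varepsilon_j$ are independent uniform signs and $1\le r<\infty$, then
\begin{equation}\label{eq:khin}
c_r\|a\|_2\le\Big(\E\Big|\sum_ja_j\varepsilon_j\Big|^r\Big)^{1/r}\le C_r\|a\|_2 .
\end{equation}

\emph{Zygmund's inequality} \cite[Chapter V, \S8]{Zyg}. If $k_i$ are positive integers with $k_{i+1}\ge2k_i$, and $1\le r<\infty$, then
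\begin{equation}\label{eq:zyg}
\Big\|\sum_ia_i\cos(k_it)\Big\|_{L^r(0,\pi)}+\Big\|\sum_ia_i\sin(k_it)\Big\|_{L^r(0,\pi)}\le C_r\|a\|_2 .
\end{equation}

\emph{Rosenthal's inequality} \cite{Ros}. If $\xi_j$ are independent nonnegative random variables and $1\le r<\infty$, then
\begin{equation}\label{eq:ros}
\E\Big(\sum_j\xi_j\Big)^r\le C_r\sum_j\E\xi_j^r+C_r\Big(\sum_j\E\xi_j\Big)^r .
\end{equation}

\emph{Burkholder's inequality} \cite{Bur}. Let $f_0,\dots,f_n$ be a real martingale, put $f_{-1}=0$, and let $(v_j)$ be predictable with $|v_j|\le1$. Then
\begin{equation}\label{eq:burk}
\Big\|\sum_{j=0}^nv_j(f_j-f_{j-1})\Big\|_p\le(\max\{p,q\}-1)\,\|f_n\|_p .
\end{equation}

\subsection{Planar and series-parallel graphs}\label{sec:graphs}
F\'ary's theorem \cite{Fary} states that every finite simple planar graph has a plane embedding in which all edges are straight segments.

A graph has treewidth at most two if and only if it has no $K_4$ minor. Every block of such a graph can be given two terminals so that it is built from single edges by series and parallel compositions \cite{Duf}.

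\end{document}
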